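# Existence and global stability of quasi-compactons in exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider exciton-polariton condensates driven by a localized coherent pump and prove that a single Gaussian beam can support true quasi-compactons, i.e., stationary states decaying faster than any exponential. These states have no linear counterpart. For infinitely heavy excitons we obtain two infinite sequences of them, reaching arbitrarily small and arbitrarily large densities, together with quantization rules for the amplitude and width of the beam. The weak states attract all initial conditions of finite energy, and so do the intense ones at sufficiently negative detuning. At finite exciton mass, any five independent real, even, rapidly decaying beam shapes can be combined to support a quasi-compacton at any prescribed power. If the shapes have compact support, the state is an exact compacton.

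## I. Introduction

Experiments on condensation and coherent flow of exciton-polaritons [1,2] have made semiconductor microcavities a standard setting for nonlinear waves sustained by pump and losses [3]. Under resonant driving these cavities display bistability [4] and bright solitons [5]. A focused pump confines the field without any trap, and the resulting modes have been studied extensively for the Lugiato-Lefever equation [6,7]. Rigorous work on the tails of driven damped waves has provided algebraic [8] and exponential [9] bounds.

Stronger localization usually relies on a special property of the medium, such as nonlinear dispersion [10], a flat band [11], or a non-Lipschitz nonlinearity [12]. Kartashov, Konotop, and Torner [13] proposed that in an ordinary microcavity it can be produced by the pump. They observed that the exponential tail of a stationary state has a complex coefficient, and that if this coefficient vanishes the state is a quasi-compacton, decaying as fast as the pump allows. They displayed rapidly decaying numerical profiles for a Gaussian beam. They also gave an exact compacton for infinitely heavy excitons and a specially designed complex pump. Stability was tested numerically.

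To our knowledge, it has not been shown that the tail coefficient can actually vanish for a Gaussian beam. A finite computational window cannot distinguish a zero coefficient from a small one. In a linear medium the answer is negative, because a nonradiating source must have zeros in its spatial spectrum [14], and a Gaussian has none. Related discrete selection phenomena are known, from asymptotic and numerical studies of conservative systems, for embedded solitons [15], waveless flows [16], and termination points of a forced oscillator equation [17]. In Refs. [15,16] the selection comes from interference of exponentially small contributions, an idea that we also use.

In this work we prove that the nonlinearity can cancel exactly the tail emitted by a Gaussian beam, and we locate infinitely many beams for which it does. We establish global stability of the resulting states under explicit conditions. We then pass to finite exciton mass and obtain quasi-compactons and exact compactons with real pumps of arbitrary power.

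## II. The model

We use the dimensionless mean-field equations of Ref. [13] for the exciton and photon fields,

$$
\begin{aligned}
i\partial_\tau\phi_x&=-\tfrac{\kappa}{2}\phi_x''-d\,\phi_x+\Omega\phi_c+|\phi_x|^2\phi_x,\\
i\partial_\tau\phi_c&=-\tfrac12\phi_c''+g\,\phi_c+\Omega\phi_x+f(\eta).
\end{aligned}\tag{1}
$$

Here primes denote derivatives in $\eta$, $d=\epsilon+i\gamma_x$, and $g=1-i\gamma_c$. The parameters are the pump detuning $\epsilon$ from the exciton resonance, the losses $\gamma_{x,c}>0$, the Rabi frequency $\Omega>0$, and the photon-to-exciton mass ratio $\kappa\ge0$. Unless stated otherwise, $f=a\,e^{-\eta^2/w^2}$ with $a>0$.

Stationary states $\phi_x=v$, $\phi_c=u$ satisfy

$$-\tfrac{\kappa}{2}v''-dv+N=-\Omega u,\qquad N=|v|^2v,\tag{2a}$$

$$-\tfrac12u''+gu+\Omega v+f=0.\tag{2b}$$

We call such a state a quasi-compacton if $e^{t\eta}u$ and $e^{t\eta}v$ belong to $H^1(\mathbb R)$ for every real $t$. The transforms $\hat u(\mu)=\int e^{\mu\eta}u\,d\eta$, etc., are then entire, and

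$$
\Delta\hat v=(g-\tfrac{\mu^2}{2})\hat N-\Omega\hat f,\qquad
\Delta\hat u=-\Omega\hat N-(d+\tfrac{\kappa\mu^2}{2})\hat f,\tag{3}
$$

where $\Delta(\mu)=(d+\kappa\mu^2/2)(g-\mu^2/2)+\Omega^2$. The roots $\lambda$ of $\Delta$ are the exponents of the free linear waves $(V,U)e^{-\lambda\eta}$. They have $\operatorname{Im}\lambda^2<0$, since $(\kappa|V|^2+|U|^2)\operatorname{Im}\lambda^2=-2\gamma_x|V|^2-2\gamma_c|U|^2$. At each root a quasi-compacton must obey

$$\Omega\hat f(\lambda)=(g-\lambda^2/2)\hat N(\lambda).\tag{4}$$

For a Gaussian, $\hat f(\lambda)=aw\sqrt\pi\,e^{\lambda^2w^2/4}\ne0$, so the nonlinearity is indispensable.

We first settle the question of stability. A stationary state will be called a global attractor if every solution of (1) with $H^1$ initial data converges to it exponentially in $L^2$. *A stationary state is a global attractor if $\max|v|$ lies below a positive threshold depending only on $\epsilon,\Omega,\gamma_{x,c}$. It is a global attractor regardless of its amplitude if*

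$$\epsilon<-\frac{(\gamma_x+\gamma_c)^2}{4\gamma_x\gamma_c}\,\Omega^2.\tag{5}$$

To show this we use the relative energy method [18]. Put $\psi_x=\phi_x-v$, $\psi_c=\phi_c-u$, and $q=|\phi_x|^2-|v|^2$, and note the identity

$$2\operatorname{Re}\big[\bar\psi_x(|\phi_x|^2\phi_x-|v|^2v)\big]=q^2+(|\phi_x|^2+|v|^2)|\psi_x|^2.\tag{6}$$

For $m\ge0$ define

$$
H=\int\Big[\tfrac12|\psi_c'|^2+\tfrac\kappa2|\psi_x'|^2+(1+m)|\psi_c|^2+(m-\epsilon+|v|^2)|\psi_x|^2+2\Omega\operatorname{Re}\bar\psi_c\psi_x+\tfrac12q^2\Big]d\eta .
$$

Equations (1) and (6) give

$$
\frac{dH}{d\tau}=-\int\Big[\gamma_c|\psi_c'|^2+\kappa\gamma_x|\psi_x'|^2+2Q+\gamma_xq^2+\gamma_x(|\phi_x|^2+|v|^2)|\psi_x|^2-2mq\operatorname{Im}\bar\psi_xv\Big]d\eta,
$$

where $Q=\gamma_c(1+m)|\psi_c|^2+\gamma_x(m-\epsilon)|\psi_x|^2+(\gamma_x+\gamma_c)\Omega\operatorname{Re}\bar\psi_c\psi_x$.

If $4\gamma_x\gamma_c(1+m)(m-\epsilon)>(\gamma_x+\gamma_c)^2\Omega^2$, then $Q$ is positive definite and $H$ controls the squared $L^2$ norm of the perturbation. Under (5) we take $m=0$ and obtain $dH/d\tau\le-cH$ with $c>0$. Otherwise we fix a large $m$ and bound the last term by $\gamma_xq^2/2+2m^2|v|^2|\psi_x|^2/\gamma_x$. For small $\max|v|$ this is absorbed by the other terms, and the same inequality follows.

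## III. Quasi-compactons

Let $\epsilon<0$. We begin by reducing the problem to one complex equation for $a$ and $w$. Consider the half-line $\eta>0$ with the norms $\|u\|_t=\|e^{t\eta}u\|_{L^2(0,\infty)}$, and impose $v'(0)=0$ if $\kappa>0$.

By (6), the left side of (2a) is a continuous, strongly monotone map of $v$. It is therefore invertible (the Browder-Minty theorem [19]), and we write $v=X_\kappa[u]$. Take the difference $\psi$ of two solutions, multiply its equation by $e^{2t\eta}\bar\psi$, and integrate, first freezing the weight beyond a large $\eta$. Since $|\psi'|^2+2t\operatorname{Re}\bar\psi\psi'\ge-t^2|\psi|^2$, the real part gives

$$\|X_\kappa[u_1]-X_\kappa[u_2]\|_t\le\frac{2\Omega}{|\epsilon|}\|u_1-u_2\|_t\qquad\text{for }\kappa t^2\le|\epsilon|.\tag{7}$$

At $\kappa=0$ the relation is local, $v=X(u)$. The function $X$ is real analytic and globally Lipschitz, and

$$|X(u)|\le(\Omega|u|)^{1/3},\qquad X(u)=bu+O(|u|^3),\qquad b=\Omega/d.\tag{8}$$

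Next we introduce $\Lambda=\sqrt{2g}=\alpha_c-i\beta_c$, where $\alpha_c>\beta_c>0$, and the operator

$$G_\mu F(\eta)=\frac1\mu\Big[e^{-\mu\eta}\int_\eta^\infty e^{\mu s}F(s)\,ds-e^{\mu\eta}\int_\eta^\infty e^{-\mu s}F(s)\,ds\Big].\tag{9}$$

Solutions of (2b) with finite $\|u\|_t$, $t>\alpha_c$, are those of $u=G_\Lambda(f+\Omega X_\kappa[u])$. The norm of $G_\Lambda$ is at most $2/[|\Lambda|(t-\alpha_c)]$. Hence there is a $t_0$, independent of $\kappa$, such that the right side is a contraction with constant $1/2$ whenever $t\ge t_0$ and $\kappa t^2\le|\epsilon|$. Its fixed point is the same for all these $t$ and is continuous in $a,w,\epsilon$. So is the mismatch

$$M_\kappa=-u'(0)=2\int_0^\infty\cosh(\Lambda\eta)\,(f+\Omega v)\,d\eta.\tag{10}$$

If $M_\kappa=0$, the even extension of $(v,u)$ is a stationary state. In the rest of this section $\kappa=0$. Then $t$ is unrestricted, and every zero of $M_0$ is a quasi-compacton.

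At $\kappa=0$ the free waves have the exponents $\pm\lambda$, where

$$\lambda^2=2(g+\Omega^2/d)\equiv-A-iB,\qquad \lambda=\alpha-i\beta,\qquad B,\alpha,\beta>0.$$

The same solution $u$ then also satisfies

$$u=G_\lambda[f+h(u,\bar u)],\qquad M_0=2\int_0^\infty\cosh(\lambda\eta)(f+h)\,d\eta.\tag{11}$$

Here $h=b|X|^2X=\nu u^2\bar u+O(|u|^5)$ is a convergent power series in $u,\bar u$ near zero, and $\nu=b^2|b|^2$.

### A. Weak beams

Suppose that $\Omega^2>2\gamma_x$. Then $A>0$, or equivalently $\beta>\alpha$, precisely for

$$\epsilon_-<\epsilon<\epsilon_+,\qquad\epsilon_\pm=\tfrac12\Big(-\Omega^2\pm\sqrt{\Omega^4-4\gamma_x^2}\Big).\tag{12}$$

For the values $\Omega=2$, $\gamma_x=0.1$ used in Ref. [13], this is almost the whole interval $(-4,0)$. Define

$$K=\frac{729\,\nu}{8\sqrt3\,\lambda^4\,(9\bar\lambda^2-\lambda^2)} .$$

Our first main result is the following. *For each detuning in the interval (12) and every sufficiently large integer $n$, there is a Gaussian beam with*

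$$w_n^2=\frac{6(2\pi n-\arg K)}{B}+O(n^{-1}),\qquad a_n=\frac{e^{-Aw_n^2/12}}{\sqrt{|K|}}\big[1+O(n^{-1})\big]\tag{13}$$

*that supports a quasi-compacton. This state satisfies $|u|+|v|\le Cw_nf(\eta)$ on the whole axis and is a global attractor.*

Here and below $C$ denotes constants independent of the beam. Put $\zeta=\lambda^2w^2/4$ and $\rho=|e^{\zeta/3}|=e^{-Aw^2/12}$. We shall prove that

$$M_0=aw\sqrt\pi\,e^\zeta\Big\{1-Ka^2e^{-2\zeta/3}\big[1+O(w^{-2})\big]\Big\}\tag{14}$$

for large $w$, provided that $a/\rho$ is bounded and $\rho\le w^{-30}$. The estimate is uniform in $\epsilon$ over (12). The two terms in (14) are the tails emitted by the pump and by the cubic polarization. Both are exponentially small, so we estimate them in the complex plane.

Let $E(\eta)=e^{-\eta^2/w^2}$ and $x_0=\alpha w^2/6$, and consider the convex domain

$$\Sigma=\{\eta=x+iy:\ x\ge0,\ |y|\le(\beta/\alpha)\min(x,x_0)\}.$$

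It consists of a triangle $\Sigma_0$, where $x\le x_0$, and a half-strip. One of its corners is $s_0=\lambda w^2/6$, the saddle point of $e^{\lambda s}E^3(s)$. We have

$$
|E|\le\rho^{-1/3}\ \text{ in }\Sigma,\qquad
|e^{\zeta-\lambda\eta}|\le
\begin{cases}|E|&\text{in }\Sigma\text{ for }x\le3x_0,\\ \rho^{4/3}|E|&\text{in }\Sigma_0.\end{cases}\tag{15}
$$

The first bound follows from $y^2-x^2\le Ax_0^2/\alpha^2$. The others follow from $e^{\zeta-\lambda\eta}/E=e^{(\eta-3s_0)^2/w^2}$, because $\operatorname{Re}(\eta-3s_0)^2\le-A(3x_0-x)^2/\alpha^2$ in $\Sigma$ for $x\le3x_0$.

We solve (11) among functions continuous in $\Sigma$ and holomorphic inside, with the norm $\|u\|_*=\sup_\Sigma|u/E|$. The conjugate $\bar u$ is replaced by $\tilde u(\eta)=\overline{u(\bar\eta)}$, which has the same norm. We repeatedly use one elementary fact. Along a horizontal ray leading away from $\operatorname{Re}s_*$, the integral of $|e^{-j(s-s_*)^2/w^2}|$, $j=1,3$, is at most $Cw$ times its initial value.

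Consider first the linear response $u_1=G_\lambda f$. The second term of (9) is bounded by $Cwa|E|$, and so is the first when $x\ge3x_0$. For $x<3x_0$ we write

$$\int_\eta^\infty e^{\lambda s}E\,ds=w\sqrt\pi e^\zeta-\int_{-\infty}^\eta e^{\lambda s}E\,ds$$

and use (15). Thus $\|u_1\|_*\le Cwa$.

Now let $F$ be holomorphic with $|F|\le|E|^3$. Horizontal rays bound the second term of $G_\lambda F$ by $Cw|E|^3$, and also the first when $x\ge x_0$. For $\eta\in\Sigma_0$ we integrate along the segment from $\eta$ to $s_0$, of length $O(w^2)$, and then horizontally. Since $e^{\lambda s}E^3=e^{\zeta/3}e^{-3(s-s_0)^2/w^2}$, its modulus is monotone on the segment. Therefore

$$\Big|\int_\eta^\infty e^{\lambda s}F\,ds\Big|\le Cw^2\big(|e^{\lambda\eta}E^3(\eta)|+\rho\big).\tag{16}$$

As $\rho|e^{-\lambda\eta}|=\rho^{-2}|e^{\zeta-\lambda\eta}|$, the bounds (15) give $\|G_\lambda F\|_*\le Cw^2\rho^{-2/3}$.

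In a ball $\|u\|_*\le Cwa$ we have $|u|\le Cw\rho^{2/3}\ll1$, so the series for $h$ converges. The map (11) is a contraction of this ball, with constant $Cw^2\rho^{-2/3}(wa)^2\le Cw^4\rho^{4/3}$. On the real axis its fixed point coincides with the solution defined above, by uniqueness. It obeys

$$\|u-u_1\|_*\le Cw^5a\rho^{4/3},\qquad|h(u,\tilde u)-\nu u_1^2\tilde u_1|\le Cw^7a^3\rho^{4/3}|E|^3.$$

By (16) at $\eta=0$, replacing $h$ with $\nu u_1^2\tilde u_1$ changes $M_0$ by $O(w^9a^3\rho^{4/3})$.

We next replace $u_1$ with the even decaying solution of the linear problem,

$$u_e=u_1-aw\sqrt\pi\,\lambda^{-1}e^{\zeta-\lambda\eta}.$$

On the positive real axis $|u_1-u_e|\le Cwa\rho^3$, so the part of $M_0$ containing $e^{-\lambda\eta}$ changes by $O(w^3a^3\rho^3)$. For the part containing $e^{\lambda\eta}$ we use the contour through $s_0$. By (15), the segment contributes $O(w^5a^3\rho^{4/3})$. In the half-strip, with $r=x-x_0$,

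$$|E|\le\rho^{-1/3}e^{-\alpha r/3},\qquad|e^{\zeta-\lambda\eta}|\le\rho e^{-\alpha r},$$

while $|e^{\lambda\eta}|=\rho^2e^{\alpha r}$ on the ray from $s_0$. The ray thus contributes $O(w^3a^3\rho^{7/3})$. Altogether,

$$M_0=aw\sqrt\pi e^\zeta+\nu J+O(w^9a^3\rho^{4/3}),\qquad J=\int_{-\infty}^\infty e^{\lambda\eta}|u_e|^2u_e\,d\eta.\tag{17}$$

For $|\operatorname{Re}\mu|<\alpha$ we have $\hat u_e(\mu)=2\hat f(\mu)/(\mu^2-\lambda^2)$. Assigning a factor $e^{\lambda\eta/3}$ to each field in $J$ and applying the convolution theorem, we obtain

$$
J=\frac{(aw\sqrt\pi)^3e^{\zeta/3}}{4\pi^2}\iint\frac{8\,e^{-w^2(k_1^2+k_2^2+k_3^2)/4}\,dk_1dk_2}{(\mu_1^2-\lambda^2)(\mu_2^2-\lambda^2)(\mu_3^2-\bar\lambda^2)},
$$

where $\mu_j=\lambda/3+ik_j$ and $k_1+k_2+k_3=0$. The rational factor has bounded derivatives for real $k_j$, and its linear Taylor term integrates to zero. The Gaussian integrates to $4\pi/(\sqrt3w^2)$. Hence

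$$J=a^3w\sqrt{\frac\pi3}\;e^{\zeta/3}\,\frac{729}{8\lambda^4(\lambda^2-9\bar\lambda^2)}\big[1+O(w^{-2})\big].$$

Relative to $J$, the error in (17) is $O(w^8\rho^{1/3})=O(w^{-2})$. This proves (14).

According to (14), $M_0$ vanishes if

$$Z\equiv\lambda^2w^2/6-\ln(Ka^2)=-2\pi in+\theta,\tag{18}$$

where $\theta=O(w^{-2})$ is continuous in the parameters. Since $B\neq0$, the map $(w^2,\ln a)\mapsto Z$ is affine and invertible. For large $n$ the conditions of (14) hold in the disk $|Z+2\pi in|\le1$, and the right side of (18) maps this disk into its interior. Brouwer's theorem gives a solution, whose real and imaginary parts yield (13). The pointwise bound follows from $\|u\|_*\le Cwa$. Since $w_na_n\to0$, the state is a global attractor by Sec. II.

If the detuning is also adjusted, *every sufficiently small amplitude $a$ supports such a state.* Indeed, $A$ has a simple zero at $\epsilon_-$. For $\epsilon$ near $\epsilon_-$, the map $(\epsilon,w)\mapsto z=\lambda^2w^2/6$ is therefore a homeomorphism onto a sector around the negative imaginary axis. Choose an integer $n$ between $a^{-1/20}$ and $2a^{-1/20}$, and write (18) as

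$$z=2\ln a-2\pi in+\ln K+\theta.$$

For small $a$, a disk of fixed radius about $2\ln a-2\pi in$ lies in the sector. In this disk $A>0$, $\rho$ is of order $a$, and $\rho w^{30}=O(a^{1/4})$. Since $\ln K$ is bounded, Brouwer's theorem applies again.

### B. Intense beams

A different cancellation occurs at high power. In the core of an intense beam the exciton response saturates, and the photons propagate with the exponent $\Lambda$. The competing tail is now emitted at the edge of the saturated region.

Our second main result is as follows. *Let $\epsilon<0$ and $4|\epsilon||d|^2>\Omega^2\gamma_x^2$. For all $\gamma_c>0$, except possibly a set with no finite accumulation point, and for every sufficiently large $n$, there is a Gaussian beam with*

$$w_n^2=\frac{4\pi n}{\beta_c^2}+O(\ln n),\qquad\ln a_n=\pi n\Big(1+\frac{\alpha_c}{\beta_c}\Big)^2+O(\ln n)\tag{19}$$

*that supports a quasi-compacton. The peak exciton density tends to infinity with $n$. Under condition (5) these states are global attractors.* Notice that (5) implies both assumptions on $\epsilon$.

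Put $p_0=\alpha_c+\beta_c$, so that $\alpha_c<p_0<2\alpha_c$ and $p_0^2=2\sqrt{1+\gamma_c^2}+2\gamma_c$. We have $\alpha^2=|g+\Omega^2/d|+\operatorname{Re}(g+\Omega^2/d)$. The assumptions on $\epsilon$ say exactly that $\alpha^2<2$ at $\gamma_c=0$. Thus $\alpha^2<2+\gamma_c<p_0^2$ for all $\gamma_c>0$.

For $p$ near $p_0$ we set $a=e^{p^2w^2/4}$, $R=pw^2/2$, and $\eta=R+\xi$. The pump becomes

$$f=e^{-p\xi-\sigma\xi^2},\qquad\sigma=w^{-2}.$$

Fix $p_1$ with $\max(\alpha,\alpha_c)<p_1<p_0$. As $h$ is cubic, Eq. (11) is a contraction on $\xi\ge T$, for large $T$, in a fixed ball of the norm $\sup e^{p_1\xi}|u|$. This holds uniformly in $p$ and $\sigma\ge0$. Its solution $U_\sigma(\xi)$ extends to all $\xi$ because $X$ is globally Lipschitz. It is continuous in $(p,\sigma)$, including at $\sigma=0$, and by uniqueness it equals $u(R+\xi)$ for $\sigma>0$.

For $\xi<0$ we use the equation $U''-\Lambda^2U=2f+2\Omega X(U)$. By (8), $|X(U)|\le\delta|U|+C_\delta$ for every $\delta>0$. Variation of constants from $\xi=0$ and Gronwall's inequality then give $|U_\sigma|\le Ce^{5\alpha_c|\xi|/2}$, since $5\alpha_c/2$ exceeds both $p$ and $\alpha_c$. Consequently,

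$$|X(U_\sigma)|\le Ce^{5\alpha_c|\xi|/6}\quad(\xi\le0),\qquad|X(U_\sigma)|\le Ce^{-p_1\xi}\quad(\xi\ge0).\tag{20}$$

We insert these bounds in (10). The integral of $e^{-\Lambda\eta}v$ is $O(e^{5\alpha_cR/6})$, and dominated convergence applies to the integral of $e^{\Lambda\xi}v$. Hence, uniformly in $p$ as $w\to\infty$,

$$e^{-\Lambda R}M_0=w\sqrt\pi\,e^{w^2(p-\Lambda)^2/4}+\Omega D(p)+o(1),\qquad D(p)=\int_{-\infty}^\infty e^{\Lambda\xi}X(U_0)\,d\xi,\tag{21}$$

with $D$ continuous.

Suppose that $D(p_0)\ne0$. Since $p_0-\Lambda=(1+i)\beta_c$, the map $(p,w)\mapsto z=w^2(p-\Lambda)^2/4$ is, for $p$ near $p_0$, a homeomorphism onto a sector around the positive imaginary axis. By (21), $M_0$ vanishes if

$$z=2\pi in-\ln w+\ln\frac{-\Omega D(p)+o(1)}{\sqrt\pi}.\tag{22}$$

In the disk $|z-2\pi in|\le\ln n$ we have $p=p_0+O(n^{-1}\ln n)$ and $\ln w=\frac12\ln n+O(1)$. The right side of (22) therefore maps the disk into its interior, and Brouwer's theorem gives (19). If $v$ stayed bounded along a subsequence, so would $u$, by (2a). Testing (2b) against a fixed bump function would then bound $a_n$, a contradiction.

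It remains to show that $D(p_0)$ rarely vanishes. As $\gamma_c\to0$, the difference $p_0-\alpha$ stays bounded away from zero. At $\sigma=0$ we may run the contraction with the weight $e^{p_0\xi}$. This gives, uniformly in small $\gamma_c$,

$$X(U_0)=\frac{2b\,e^{-p_0\xi}}{p_0^2-\lambda^2}+O(e^{-3p_0\xi}),\qquad\xi\ge0.$$

The first bound in (20) is uniform as well. Thus

$$D(p_0)=\frac{2b}{(1+i)\beta_c\,(p_0^2-\lambda^2)}+O(1),$$

which is nonzero for all small $\gamma_c$, because $\beta_c\to0$.

Finally, $D(p_0)$ is real analytic in $\gamma_c>0$. To see this put $s=p_0\xi$ and $U_0=e^{-s}Y(s)$, so that

$$p_0^2(Y_{ss}-2Y_s+Y)-\Lambda^2Y=2+2\Omega e^sX(e^{-s}Y).\tag{23}$$

Treat $Y$ and $\bar Y$ as independent, and let $\gamma_c$ vary in a small complex neighborhood of a positive value. For large positive $s$ the contraction just used makes $Y$ bounded and holomorphic in $\gamma_c$. Analytic dependence for differential equations extends this to any finite interval.

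As $s\to-\infty$, the homogeneous solutions $e^{(1\pm\Lambda/p_0)s}$ decay. For real $\gamma_c$ so does the last term of (23), by (20). Hence $(Y,Y_s)\to(Y_\infty,0)$, where $Y_\infty=2/(p_0^2-\Lambda^2)\ne0$. Write $X(e^{-s}Y)=e^{-s/3}\chi$. The equation $(de^{2s/3}-|\chi|^2)\chi=\Omega Y$ shows that $\chi$ is analytic in $(Y,\bar Y,e^{2s/3})$ near $(Y_\infty,\bar Y_\infty,0)$.

On $s\le-T$, with $T$ large, the nonlinearity $2\Omega e^{2s/3}\chi$ thus has a small Lipschitz constant. Variation of constants from $s=-T$ is a contraction near $Y_\infty$ in the supremum norm, also for the complex values of $\gamma_c$. There the integrand of $D$ equals $e^{(\Lambda/p_0-1/3)s}\chi$, with $\operatorname{Re}\Lambda/p_0>1/2$. The integral therefore converges uniformly at both ends and is analytic. Its zeros are isolated and stay away from $\gamma_c=0$, which completes the proof.

## IV. Finite exciton mass

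For $\kappa>0$ there is a second pair of free waves, with $\lambda^2\approx-2d/\kappa$ at small $\kappa$. The cancellation of the slow tail nevertheless survives. *Fix one of the beams (13) or (19). For all sufficiently small $\kappa>0$ there is a Gaussian beam, in the same parameter disk as above, with a stationary state that is $O(e^{-\sqrt{|\epsilon|/\kappa}\,|\eta|})$. The statements on global stability remain valid.*

Indeed, let $u$ be smooth with compact support in $(0,\infty)$. Then $X(u)=X_\kappa[u+\kappa X(u)''/2\Omega]$, so (7) gives $X_\kappa[u]\to X(u)$ in the norm $\|\cdot\|_{t_0}$ as $\kappa\to0$. By density and (7), the convergence holds for all $u$, uniformly on compact sets. The fixed points therefore converge, and $M_\kappa\to M_0$ uniformly on the disk. The maps (18) and (22), formed with $M_\kappa$, still send their disks into themselves, so $M_\kappa$ has a zero.

The decay rate follows by taking $t=\sqrt{|\epsilon|/\kappa}$. For the weak states, $u$ converges uniformly by (9), and the maximum principle for (2a) gives $\max|v|\le\Omega\max|u|/|\epsilon|$. Hence the criterion of Sec. II still applies.

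Removing both tails is more demanding. *Let $\kappa>0$, and suppose that some root of $\Delta$ satisfies $5\operatorname{Re}\lambda^2>|\lambda^2|$. Then for any $a_{\max}$, sufficiently wide Gaussian beams with $a\le a_{\max}$ support no quasi-compacton.* For $\kappa=10^{-4}$, $\Omega=2$, and $\gamma_{x,c}=0.1$, the condition holds at $\epsilon=1$, where $\lambda^2\approx9.9-1.0i$. It also holds at $\epsilon=-1$, where $\lambda^2\approx2\cdot10^4(1-0.1i)$. The statement is asymptotic and does not decide the particular width $w=5$ shown in Ref. [13].

For the proof, consider a quasi-compacton of an arbitrary pump, and set

$$S(t)=\|e^{t\eta}u\|_{H^1}+\|e^{t\eta}v\|_{H^1},\qquad W(t)=\|e^{t\eta}f\|_{L^2},$$

with norms on the whole axis. Multiply (2a) and (2b) by $e^{2t\eta}\bar v$ and $e^{2t\eta}\bar u$, add, and integrate. Let $S_0$ and $S_1$ be the weighted $L^2$ norms of the fields and of their derivatives. For $|t|\le1$ the real part gives $S_1\le C(S_0+W)$, since the quartic term has a favorable sign. The imaginary part gives $S_0\le C(|t|S_1+W)$. Therefore

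$$S(t)\le CW(t)\qquad\text{for small }|t|.\tag{24}$$

If the line $\operatorname{Re}\mu=t$ contains no root of $\Delta$, Plancherel's theorem applied to (3) and the embedding $H^1\subset L^6$ give

$$S(t)\le C_t\big[W(t)+S(t/3)^3\big].\tag{25}$$

For all $t$ outside a countable set, finitely many iterations of (25) reach the range of (24).

For a Gaussian, $W(t)=Ca\sqrt w\,e^{t^2w^2/4}$. With $a\le a_{\max}$ and $w\ge1$ the iteration yields $S(t)\le Caw^je^{t^2w^2/4}$ for some $j$. Choose the root with $\operatorname{Re}\lambda>0$. The hypothesis allows us to pick a nonexceptional $t>\operatorname{Re}\lambda/3$ with $3t^2<\operatorname{Re}\lambda^2$. Then

$$|\hat N(\lambda)|\le C[S(0)^3+S(t)^3]\le Ca^3w^{3j}e^{3t^2w^2/4}=o(|\hat f(\lambda)|),$$

which contradicts (4).

A few additional beams remove this obstruction without any smallness assumption. This is our third main result. *Let $\kappa>0$, and let $\epsilon$ be arbitrary. Let $f_1,\dots,f_5$ be linearly independent real even functions with $e^{t\eta}f_j\in L^2$ for all $t$, for example five Gaussians of different widths. For every $P>0$ there is a real combination $f=\sum c_jf_j$ with $\|f\|_{L^2}=P$ that supports a quasi-compacton. If all $f_j$ vanish for $|\eta|>L$, so does the state. It is a global attractor for small $P$, and for all $P$ under condition (5).*

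We use Borsuk's theorem (Ref. [19], Theorem 8.3). Consider an odd compact perturbation of the identity on a bounded symmetric neighborhood of zero in a real Banach space. If it has no zero on the boundary, its degree is odd. In particular, its range then contains a neighborhood of zero.

Suppose first that the $f_j$ are supported in $I=[-L,L]$. Let $\mathcal L$ be the linear part of (2), acting on even pairs $\Phi=(v,u)$ on $I$ with Neumann conditions. It is Fredholm of index zero. It is also injective, since $\operatorname{Im}\int\bar\Phi\cdot\mathcal L\Phi\,d\eta=-\int(\gamma_x|v|^2+\gamma_c|u|^2)\,d\eta$. Define, on $H^1_{\rm even}(I)^2\times\mathbb R^5$,

$$\mathcal T(\Phi,c)=\Big(\Phi+\mathcal L^{-1}\big(N,\textstyle\sum c_jf_j\big),\ \Phi(L)\Big),$$

where $\Phi(L)\in\mathbb C^2$ is regarded as a point of a hyperplane in $\mathbb R^5$. This map is an odd compact perturbation of the identity, and its range contains no neighborhood of zero. It therefore vanishes somewhere on the boundary of the set

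$$\|\Phi\|_{H^1}<C_1P,\qquad\Big\|\sum c_jf_j\Big\|_{L^2}<P.$$

The estimate (24) at $t=0$ also holds for the Neumann problem. For large $C_1$ the zero must thus have $\|f\|_{L^2}=P$. Both fields and their derivatives vanish at $\pm L$, so the extension by zero is an exact compacton.

For general shapes, we apply this construction to their restrictions to $[-L,L]$ and let $L\to\infty$. The coefficients $c_j$ remain bounded. By (24) and (25), so does $S(t)$ for a dense set of $t$. A subsequence converges locally uniformly to a solution of (2) with the same bounds and with $\|f\|_{L^2}=P$. This is the required quasi-compacton. Its stability follows from (24) and Sec. II.

Four shapes do not suffice in general. If the two values $\lambda_{1,2}^2$ differ, the functions $\cosh\lambda_j\eta$ and $\cosh\bar\lambda_j\eta$ are linearly independent. One can then choose four real even shapes for which $|\hat f(\lambda_1)|+|\hat f(\lambda_2)|\ge P/C$ for every real combination. On the other hand, (24) and (25) give $\hat N(\lambda_j)=O(P^3)$, so (4) fails at small $P$.

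The construction for compactly supported shapes also applies to radial fields on a disk, where the cubic term remains compact and $\Phi(L)$ is again a point of $\mathbb C^2$. The stability argument with $m=0$ does not use the dimension. Hence *planar cavities support exact compactons with real pumps of any power, and under (5) they are global attractors.*

## V. Conclusion

We have shown that the cancellation proposed in Ref. [13] takes place for an ordinary Gaussian beam. For infinitely heavy excitons it occurs along the two sequences (13) and (19). The first is produced by the cubic polarization of a dilute condensate, and the second by the edge of a saturated one. At small nonzero mass ratio the cancellation persists and gives a decay exponent of at least $\sqrt{|\epsilon|/\kappa}$. With five real beam shapes, all exponential tails can be removed at any power and any finite exciton mass. At low density, or under condition (5), these states are reached from every initial condition of finite energy.

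The single-beam results concern negative detuning and sufficiently large $n$, for which the pump amplitudes are exponentially small or large. We have not estimated the first admissible $n$. The existence of Gaussian quasi-compactons at intermediate amplitudes, and the stability of intense states when (5) fails, remain open. So does the extension of the quantization rules to planar and spinor condensates.
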